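\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof} }%
{\hfill $\Box$ \end{trivlist}}
\newenvironment{definition}{\begin{trivlist}\item[]{\bf Definition}\em }%
{\end{trivlist}}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\mult}{\mathrm{mult}}

\begin{document}

\title{Finiteness of Lagrangian fibrations via vanishing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sawon's finiteness theorem for Lagrangian fibrations $\pi:X\rightarrow\P^n$, based on Nadel vanishing and the Hilbert scheme. Of the four original hypotheses, only the one on the polarization is needed.
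\end{abstract}

\section{Introduction}

A compact K{\"a}hler manifold $X$ of dimension $2n$ is called irreducible holomorphic symplectic if it is simply connected and its holomorphic two-forms are the multiples of one everywhere non-degenerate form. A {\em Lagrangian fibration\/} will be a surjective morphism $\pi:X\rightarrow\P^n$, with connected fibres, from such a manifold; our $X$ will always be projective. By theorems of Matsushita~\cite{matsushita99,matsushita00}, the smooth fibres of $\pi$ are abelian varieties, and all components of all fibres are Lagrangian, of dimension $n$. In particular $\pi$ is flat.

A {\em family\/} of Lagrangian fibrations consists of a smooth projective morphism $\X\rightarrow S$ to a smooth connected variety, and a morphism $\X\rightarrow\P^n$ that restricts to a Lagrangian fibration on each fibre $\X_s$. Two members of a family are deformation equivalent as fibrations. We will prove the following.

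\begin{theorem}
\label{main}
Let $n$ and $d_1|d_2|\cdots|d_n$ be positive integers. There are finitely many families whose members include every Lagrangian fibration $\pi:X\rightarrow\P^n$ with the following property: some very ample line bundle $A$ on $X$ induces a polarization of type $(d_1,\ldots,d_n)$ on the general fibre. In particular, these fibrations fall into finitely many deformation classes.
\end{theorem}

This contains the main theorem of Sawon~\cite{sawon16}, who reached the last conclusion under three further hypotheses: existence of a section, rank-one semi-stability of the general singular fibre, and maximal variation of the smooth fibres.

Our plan is to embed $X$ in a fixed $\P^n\times\P^N$, with finitely many possible Hilbert polynomials. For $M$ very ample, $X$ lies in the projectivization of the vector bundle $E=\pi_*M$. The main point is that a twist $E(k)$ is globally generated once its slope exceeds a constant depending only on $n$ and the rank $r$ of $E$. This comes from applying one lemma twice. The first application, on the $r$-fold fibre product of $X$, shows that a twist of $E^{\otimes r}$ of known degree is generated at a general point. By Cramer's rule, its failure to be generated everywhere is controlled by a hypersurface of that same degree. The pullback of this hypersurface to $X$ has bounded multiplicities, whatever the singular fibres may be, and this allows the second application, on $X$ itself.

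There are several earlier routes to finiteness. Sawon bounds the classifying map to a partially compactified moduli space of abelian varieties, and then reconstructs the fibration from it; the bundle $\pi_*A$ appears in his reconstruction. Kamenova~\cite{kamenova16} removed his three extra hypotheses. Her deduction from the Fujiki relation is brief, but it invokes two other finiteness theorems. One is Charles's birational version of Matsusaka's big theorem~\cite{charles16}, which handles the total spaces. The other, which passes from total spaces to fibrations, is due to Kamenova and Verbitsky~\cite{kv14} and rests on the global theory of periods and monodromy. Engel, Filipazzi, Greer, Mauri, and Svaldi~\cite{efgms25} obtain finitely many deformation classes of total spaces without even fixing the polarization, using Zarhin's trick and a long study of Tate-Shafarevich groups. Boundedness of general polarized Calabi-Yau fibrations was proved by H.~Zhu~\cite{zhu26} using moduli of stable minimal models, following work of Jiao~\cite{jiao22}, Hashizume and Hattori~\cite{hh23}, and Jiang, Jiao, and M.~Zhu~\cite{jjz25}.

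Our contribution is therefore the proof rather than the statement. It involves no period map, Beauville-Bogomolov form, minimal model program, or description of singular fibres. It also avoids Matsusaka's theorem: the only boundedness result we quote is that the Hilbert scheme for a given polynomial is projective. The techniques come from the theory of positivity of direct images. The determinant divisor on the fibre product is Viehweg's~\cite{viehweg95}, and was used for effective bounds over curves by Esnault and Viehweg~\cite{ev90}. The proof of Lemma~\ref{generation} adapts the minimal twist argument of Popa and Schnell~\cite{ps14}, which builds on ideas of Viehweg and Koll{\'a}r.

\section{Bounding the twist}

In this section we determine how far $\pi_*M$ must be twisted to become globally generated. We work over $\mathbb{C}$, and write line bundles additively when convenient.

\subsection{Multiplier ideals}

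An effective $\Q$-divisor $B$ on a smooth variety $Z$ has a multiplier ideal $\J(B)$, and $B$ is {\em klt\/} if $\J(B)=\O_Z$. Decreasing the coefficients preserves this property. We need three textbook facts (see Lazarsfeld~\cite{lazarsfeld04}).
\begin{enumerate}
\item[(a)] If $\mult_xB<1$ for all $x\in Z$, then $B$ is klt \cite[9.5.13]{lazarsfeld04}.
\item[(b)] (Bertini) Let $Y$ be an effective divisor, possibly zero, and let $G$ be a general member of a linear system whose base ideal contains $\O_Z(-Y)$. If $0<\lambda<1$ and $B+\lambda Y$ is klt, then so is $B+\lambda G$. Indeed, on a common log resolution the fixed part of the system is at most the pullback of $Y$, and the moving part of $G$ is smooth and transverse to the other divisors.
\item[(c)] (Nadel vanishing) If $Z$ is projective and $P$ is a line bundle with $P-B$ nef and big, then $\H^i(Z,\omega_Z\otimes P\otimes\J(B))=0$ for $i>0$ \cite[9.4.8]{lazarsfeld04}.
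\end{enumerate}
Vanishing leads to global generation in the usual way.

\begin{lemma}
\label{regularity}
Let $f:Z\rightarrow\P^n$ be a projective morphism and $\F$ a coherent sheaf with $\H^i(Z,\F\otimes f^*\O(l))=0$ for all $i>0$ and $l\geq j$. Then $R^if_*\F=0$ for $i>0$, and $(f_*\F)(j+n)$ is globally generated.
\end{lemma}

\begin{proof}
For $i>0$ and $l\gg 0$, Serre vanishing and the Leray spectral sequence give $\H^0((R^if_*\F)(l))=0$, so $R^if_*\F=0$. Hence $\H^i((f_*\F)(l))=0$ for $i>0$ and $l\geq j$. Thus $(f_*\F)(j+n)$ is $0$-regular in the sense of Castelnuovo and Mumford, and so globally generated \cite[1.8.3]{lazarsfeld04}.
\end{proof}

\subsection{Direct images}

\begin{definition}
A coherent sheaf on $\P^n$ is generated over an open set $U$ if its global sections on $\P^n$ generate its stalk at every point of $U$.
\end{definition}

The next lemma says that a single divisor with mild singularities forces a direct image to have many sections.

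\begin{lemma}
\label{generation}
Let $p:W\rightarrow\P^n$ be a surjective morphism from an integral Gorenstein projective variety, put $L=p^*\O(1)$, and assume $\omega_W\cong wL$ for an integer $w$. Let $M$ be very ample on $W$, and let $U\subset\P^n$ be a non-empty open set with $p^{-1}(U)$ smooth. Suppose there are integers $m\geq 1$, $\nu\geq 2$, and $s$, and a divisor $D\in|mM+sL|$, such that $\frac{1}{\nu}D$ is klt on $p^{-1}(U)$. Then $(p_*M)(k)$ is generated over $U$ for every integer
$$k\geq\frac{s}{m}+\nu(w+n+1).$$
\end{lemma}

\begin{proof}
The sheaf $(p_*M)(k)$ has positive rank, is globally generated for $k\gg 0$, and has no sections for $k\ll 0$. So there is a least $k_0$ for which it is generated over $U$, and it suffices to bound $k_0$.

As $p^*p_*M\rightarrow M$ is surjective, $|M+k_0L|$ has no base points on $p^{-1}(U)$. Let $G$ be a general member. By (b),
$$B:=\frac{1}{m\nu}D+\Bigl(1-\frac{1}{\nu}\Bigr)G$$
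is klt on $p^{-1}(U)$. Its numerical class is $M+uL$, where
$$u=\frac{s}{m\nu}+\Bigl(1-\frac{1}{\nu}\Bigr)k_0.$$
Put $j=\lfloor u\rfloor+1$, and choose a rational $0<\epsilon<1$ with $j>(1-\epsilon)u$. For all $l\geq j$ the class
$$M+lL-(1-\epsilon)B\equiv\epsilon M+\bigl(l-(1-\epsilon)u\bigr)L$$
is ample. Let $\rho:Z\rightarrow W$ be a projective resolution which is an isomorphism over $p^{-1}(U)$, let $f=p\circ\rho$, and set
$$\F=\omega_Z\otimes\rho^*M\otimes\J\bigl((1-\epsilon)\rho^*B\bigr).$$
Ample classes pull back to nef and big classes on $Z$, so $(f_*\F)(j+n)$ is globally generated by (c) and Lemma~\ref{regularity}.

The trace map $\rho_*\omega_Z\rightarrow\omega_W$ is an isomorphism wherever $\rho$ is one \cite[5.77]{km98}, and the multiplier ideal is trivial on $f^{-1}(U)$. Hence the induced map
$$f_*\F\longrightarrow p_*(\omega_W\otimes M)=(p_*M)(w)$$
is an isomorphism over $U$, and $(p_*M)(w+j+n)$ is generated over $U$. By the minimality of $k_0$,
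$$k_0\leq w+j+n\leq\frac{s}{m\nu}+\Bigl(1-\frac{1}{\nu}\Bigr)k_0+w+n+1.$$
Solving for $k_0$ gives the required bound.
\end{proof}

\subsection{Two determinants}

Now let $\pi:X\rightarrow\P^n$ be a Lagrangian fibration, let $M$ be very ample on $X$, and put $E=\pi_*M$. We write $L$ for the pullback of $\O(1)$ to any variety over $\P^n$. Since $\omega_X$ is trivial, Kodaira vanishing and Lemma~\ref{regularity} give $R^i\pi_*M=0$ for $i>0$. As $\pi$ is flat, $E$ is then a vector bundle with fibres $\H^0(X_t,M|_{X_t})$. Denote its rank by $r$ and its degree by $e$, so that $\det E\cong\O(e)$. Riemann-Roch on a smooth fibre gives $L^n\cdot M^n=n!\,r$.

\begin{proposition}
\label{twist}
There is a positive integer $C$, depending only on $n$ and $r$, such that $E(k)$ is globally generated whenever $k+e/r\geq C$.
\end{proposition}

\begin{proof}
{\em Step 1: generation at a general point.} Let $U\subset\P^n$ be the open set over which $\pi$ is smooth, and let
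$$p:W=X\times_{\P^n}\cdots\times_{\P^n}X\longrightarrow\P^n$$
be the fibre product with $r$ factors. It is flat over $\P^n$, and $p^{-1}(U)$ is smooth and connected, so $W$ is integral. The morphism $\pi$ is Gorenstein with relative dualizing sheaf $(n+1)L$. Therefore $W$ is Gorenstein, with $\omega_W\cong(r-1)(n+1)L$. The line bundle $M_W=M\boxtimes\cdots\boxtimes M$ is very ample, and $p_*M_W=E^{\otimes r}$ by flat base change and the projection formula.

Antisymmetrization embeds $\det E$ as a subbundle of $E^{\otimes r}$. This gives a divisor $\Gamma\in|M_W-eL|$ that contains no fibre $W_t$. For $t\in U$, the bundle $M_W$ embeds the $rn$-dimensional abelian variety $W_t$ with degree $(rn)!\,r^r$, and $\Gamma|_{W_t}$ is a hyperplane section. So for $x\in W_t$ we have
$$\mult_x\Gamma\leq\mult_x(\Gamma|_{W_t})\leq(rn)!\,r^r.$$
Put $\nu_1=(rn)!\,r^r+1$ and $c=\nu_1r(n+1)$. By (a), $\frac{1}{\nu_1}\Gamma$ is klt on $p^{-1}(U)$. Lemma~\ref{generation} now shows that
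$$V:=E^{\otimes r}(c-e)$$
is generated over $U$.

{\em Step 2: generation everywhere.} The bundle $V$ has rank $r^r$ and degree
$$a:=r^re+r^r(c-e)=r^rc,$$
which does not involve $e$. Choose a map $\varphi:\O^{\oplus r^r}\rightarrow V$ that is an isomorphism at some point of $U$. Then $\det\varphi$ defines a hypersurface $R\subset\P^n$ of degree $a$, and by Cramer's rule the image of $\varphi$ contains $V(-R)$. Put $Y=\pi^*R$. Since $\pi^*V$ surjects onto the line bundle $rM+(c-e)L$, the base ideal of $|rM+(c-e)L|$ contains $\O_X(-Y)$.

Let $x$ be any point of $Y$. Cutting $Y$ with the pullbacks of $n-1$ general hyperplanes through $\pi(x)$ leaves a finite union of fibres, which has dimension $n$. Cutting further with $n$ general members of $|M|$ through $x$ leaves a finite set containing $x$. The local intersection number at $x$ is at least $\mult_xY$, so
$$\mult_xY\leq Y\cdot L^{n-1}\cdot M^n=a\,n!\,r.$$
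Put $\nu_2=a\,n!\,r+1$. By (a) and (b), $\frac{1}{\nu_2}D$ is klt on all of $X$ for a general $D\in|rM+(c-e)L|$. Apply Lemma~\ref{generation} to $X$ and $D$, with $w=0$ and with $\P^n$ as the open set. We find that $E(k)$ is globally generated for
$$k\geq\frac{c-e}{r}+\nu_2(n+1)=-\frac{e}{r}+(\nu_1+\nu_2)(n+1).$$
So we may take $C=(\nu_1+\nu_2)(n+1)$.
\end{proof}

\section{Finiteness}

It remains to place our fibrations in finitely many Hilbert schemes, and to read off the families.

\subsection{Hilbert polynomials}

\begin{proposition}
\label{embedding}
Given $n$ and $d_1,\ldots,d_n$, there are an integer $N$ and a finite set of polynomials with the following property. Every fibration as in Theorem~\ref{main} admits a closed embedding $X\hookrightarrow\P^n\times\P^N$ over $\P^n$ whose Hilbert polynomial with respect to $\O(1,1)$ lies in this set.
\end{proposition}

\begin{proof}
Put $q=(2n+1)!$ and apply Proposition~\ref{twist} to $M=qA$. The rank $r=q^nd_1\cdots d_n$ is fixed, and hence so is $C$. Let $k$ be the multiple of $q$ with
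$$C+1\leq k+e/r<C+1+q.$$
Then $E(k-1)$ and $E(k)$ are globally generated, and the degree of $E(k)$ is less than $b:=r(C+1+q)$.

On any line, $E(k)$ splits into line bundles of non-negative degree, hence of degree at most $b$. A section vanishing to order $b+1$ at a point therefore vanishes on all lines through that point, and is zero. Counting Taylor coefficients gives
$$h^0(E(k-1))\leq h^0(E(k))\leq r\binom{n+b}{n}=:N+1.$$
So there is a surjection $\O^{\oplus(N+1)}\rightarrow E(k-1)$. As $M$ is very ample, we obtain closed embeddings over $\P^n$
$$X\hookrightarrow\P(E(k-1))\hookrightarrow\P^n\times\P^N.$$
The restriction of $\O(1,1)$ to $X$ is $M+kL=qH$, where $H:=A+(k/q)L$. In particular, the line bundle $H$ is ample.

Each $j=1,\ldots,2n+1$ divides $q$. If $jH$ has a non-zero section, multiplication by a power of it embeds $\H^0(X,jH)$ in $\H^0(X,qH)$. With Kodaira vanishing, this gives
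$$0\leq\chi(X,jH)=h^0(X,jH)\leq h^0(X,qH)=h^0(E(k))\leq N+1.$$
The polynomial $j\mapsto\chi(X,jH)$ has degree $2n$, so it is determined by these $2n+1$ integers. This leaves finitely many possibilities for it, and thus for the Hilbert polynomial $j\mapsto\chi(X,jqH)$.
\end{proof}

\subsection{End of the proof}

\begin{proof}{\bf (of Theorem~\ref{main})}
Let $T$ be the union, with its reduced structure, of the Hilbert schemes of $\P^n\times\P^N$ for the polynomials in Proposition~\ref{embedding}. It is projective~\cite{grothendieck61}. Let $\X\rightarrow T$ be the universal family, and let $S\subset T$ be the set of points $s$ for which the projection $\X_s\rightarrow\P^n$ is a Lagrangian fibration.

The set $S$ is constructible. Indeed, the locus where $\X_s$ is smooth and connected is open. On it, the fundamental group and $h^{2,0}$ are locally constant. Where $h^{2,0}=1$, a generator of $\H^0(\X_s,\Omega^2)$ extends to a relative two-form over a Zariski neighbourhood of $s$, by Grauert's theorem, so its non-degeneracy is an open condition. Finally, the points of $T\times\P^n$ over which the fibre of $\X$ is empty or disconnected form a constructible set \cite[9.7.7]{ega}, whose image in $T$ is constructible by Chevalley's theorem.

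Thus $S$ is a finite union of smooth connected locally closed subvarieties of $T$. The restriction of $\X$ to each of them is a family of Lagrangian fibrations. By Proposition~\ref{embedding}, every fibration in the theorem is a member of one of these families.
\end{proof}

\section{The hypotheses}

\subsection{Sections, singular fibres, and variation}

In~\cite{sawon16} the three extra hypotheses serve to set up the classifying map and to recover the fibration from it. Here the fibration is itself a point of a Hilbert scheme, so nothing has to be recovered. All we use about the singular fibres is their dimension. The fibre product $W$ may be badly singular over the discriminant, which is why Step~1 of Proposition~\ref{twist} gives information only over $U$; Step~2 takes place on the smooth variety $X$.

\subsection{The polarization}

Theorem~\ref{main} remains true if $A$ is only ample. By Demailly~\cite{demailly93}, $2K_X+12m^mA$ is very ample for any ample $A$ on a smooth projective $m$-fold, so in our case a fixed multiple of $A$ is very ample. On the other hand, the hypothesis on the polarization cannot be dropped from the first assertion of the theorem: projective Lagrangian fibrations of a given dimension do not lie in finitely many algebraic families (see the introduction of~\cite{efgms25}).

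\end{document}
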